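\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title{An elementary proof of the irreducibility of Legendre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem, conjectured by Stieltjes and proved by Deng, that $P_{2j}(x)$ and $P_{2j+1}(x)/x$ are irreducible over $\mathbb Q$ for all $j\ge1$. Put $m=\lfloor n/2\rfloor$. A counterexample of degree $n$ would give a factorization $P_n(2t-1)=F(t)G(t)$ in $\mathbb Z[t]$ with $1\le\deg F\le m$ and $F(1/2)\ne0$. To it we attach the integrals
\[
I(q)=\int_0^1F'(t)G(t)q(t)\,dt,\qquad q\in(2t-1)\mathbb Z[t],\quad \deg q\le n.
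\]
Orthogonality, read modulo each prime, shows that $6\operatorname{lcm}(1,\ldots,m)\,I(q)$ is an integer. When $n\ge20$, Gauss quadrature shows that for a suitable $q$ this integer is nonzero and smaller than $1$ in absolute value. Eisenstein's criterion settles the degrees below $20$. No resultants, Newton polygons, $p$-adic fields or machine computations are needed.
\end{abstract}

\noindent\textbf{Keywords:} Legendre polynomials; irreducibility; Gauss quadrature; least common multiples.

\noindent\textbf{Mathematics Subject Classification (2020):} Primary 11R09; Secondary 33C45.

\section{Introduction}

The Legendre polynomial of degree $n$ is
\begin{equation}\label{eq:P}
P_n(x)=\frac1{2^nn!}\frac{d^n}{dx^n}(x^2-1)^n
=\frac1{2^n}\sum_{0\le j\le n/2}(-1)^jc_jx^{n-2j},
\end{equation}
where $c_j$ is the positive integer $(2n-2j)!/\bigl(j!\,(n-j)!\,(n-2j)!\bigr)$. For odd $n$ it vanishes at the origin. The question whether any other factorization over $\mathbb Q$ can occur goes back to a letter from Stieltjes to Hermite of 1890 \cite{stieltjes}, and was answered by Deng \cite{deng} in 2026. This paper gives a simpler proof of Deng's theorem.

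\begin{theorem}[Stieltjes' conjecture; Deng]\label{thm:main}
If $j\ge1$, then $P_{2j}(x)$ and $P_{2j+1}(x)/x$ are irreducible over $\mathbb Q$.
\end{theorem}

Holt \cite{holt} and Wahab \cite{wahab} settled several infinite families of degrees, and Cullinan and Hajir \cite{cullinan} investigated the Galois groups. Deng's proof bounds the resultant of two hypothetical factors from above and from below. It draws on Wahab's $2$-adic Newton polygon, the Legendre function of the second kind, two separate estimates for $p$-adic distances between roots, Hadamard's inequality, and Hanson's bound for least common multiples \cite{hanson}. This covers $n\ge256$. The smaller degrees rest on computations in \cite{cullinan}, a theorem of Holt and Wahab, and fifteen further numerical comparisons. Nguyen-Dang \cite{nguyen} extended the resultant method to Jacobi polynomials, recovering Theorem~\ref{thm:main} and determining the Galois groups.

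We replace the resultant by an integral that depends linearly on a test polynomial. Because of this linearity, one congruence controls the denominator at every prime, including $2$, and a dimension count takes the place of the determinant estimate. We use no earlier result on the irreducibility of $P_n$.

Several ideas are borrowed. The final comparison of $4^m$ with $\operatorname{lcm}(1,\ldots,m)$, where $m=\lfloor n/2\rfloor$, is Deng's. So are the insight that primes above $m$ can be eliminated and the use of orthogonality at a finite prime \cite[Theorem~3.5 and Lemma~3.3]{deng}. Nguyen-Dang works on $[0,1]$ and uses the quadrature weights to bound derivatives at the roots \cite[Section~2]{nguyen}. Nonzero integrals that are too small for their denominators are familiar from irrationality proofs such as those of Beukers \cite{beukers}. Our test polynomials are products of powers of $t(1-t)$ and $2t-1$, as in the Gelfond--Schnirelman method \cite[Chapter~10]{montgomery}.

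\subsection{Preliminary theorems}

We write $L_m=\operatorname{lcm}(1,\ldots,m)$, and $v_p$ for the exponent of a prime $p$. From elementary algebra and arithmetic we need Gauss' lemma, Eisenstein's criterion, and the formula
\begin{equation}\label{eq:fact}
v_p(N!)=\sum_{i\ge1}\lfloor N/p^i\rfloor .
\end{equation}
The only other inputs are the next two classical theorems.

\begin{theorem}[Shifted Legendre polynomials]\label{thm:shift}
Let $n\ge1$ and $f(t)=P_n(2t-1)$. Then $f\in\mathbb Z[t]$, $f(1)=1$, $f(0)=(-1)^n$, and
\begin{equation}\label{eq:orth}
\int_0^1f(t)\,t^j\,dt=0\qquad(0\le j<n).
\end{equation}
The roots $t_1,\ldots,t_n$ of $f$ are distinct and belong to $(0,1)$.
\end{theorem}

Indeed, \eqref{eq:P} becomes $f=\frac1{n!}\frac{d^n}{dt^n}(t^2-t)^n$. This gives integrality, the endpoint values and, after integration by parts, \eqref{eq:orth}. For the roots, see \cite[Theorem~3.3.1]{szego}.

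\begin{theorem}[Gauss quadrature]\label{thm:gauss}
With the same notation, every real polynomial $h$ of degree less than $2n$ satisfies
\begin{equation}\label{eq:gauss}
\int_0^1h(t)\,dt=\sum_{i=1}^n\frac{h(t_i)}{t_i(1-t_i)f'(t_i)^2}.
\end{equation}
\end{theorem}

See \cite[Sections~3.4 and~15.3]{szego}; we recall the proof. Dividing $h$ by $f$, applying \eqref{eq:orth}, and interpolating the remainder, we get $\int_0^1h\,dt=\sum_iw_ih(t_i)$ with weights $w_i$ independent of $h$. For $g=f/(t-t_i)$, this rule shows that $g^2$ and $gf'$ both have integral $w_if'(t_i)^2$. Integrating $2gf'-g^2=(fg)'$ then gives $w_if'(t_i)^2=1/(1-t_i)+1/t_i$, as required.

\subsection{Outline of the proof}

Section~2 associates a linear form $I$ with a hypothetical factorization and defines a class of admissible test polynomials. Section~3 proves that
\[
6L_mI(q)\in\mathbb Z
\]
for every admissible $q$. Section~4 finds an admissible $q$ with
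\[
0<|I(q)|\le4^{2-m}\sqrt{m/5}.
\]
In Section~5, a Chebyshev-type estimate for $L_m$ shows that these statements are incompatible for $n\ge20$, and Eisenstein's criterion is applied for $n\le19$.

\section{Reduction and construction of the integral}

This section fixes the notation for the rest of the paper. Let $n=2m+\varepsilon\ge2$ with $\varepsilon\in\{0,1\}$, and put
\[
M_n(x)=P_n(x)/x^\varepsilon .
\]
By \eqref{eq:P}, $M_n$ has degree $2m$ and $M_n(0)\ne0$. We regard
\[
x=2t-1,\qquad y=t(1-t)
\]
as polynomials in $t$. Since $x^2+4y=1$, they satisfy
\begin{equation}\label{eq:xy}
|x|\le1,\qquad 0\le y\le\tfrac14,\qquad x^2y\le\tfrac1{16}\qquad(0\le t\le1).
\end{equation}

Assume that $M_n$ is reducible. It then has a rational factor of degree between $1$ and $m$, and this factor does not vanish at $x=0$. By Gauss' lemma, the polynomial $f(t)=P_n(2t-1)$ can be written as
\begin{equation}\label{eq:FG}
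f=FG,\qquad F,G\in\mathbb Z[t],\qquad 1\le k=\deg F\le m,\qquad F(1/2)\ne0.
\end{equation}
For a real polynomial $q$ of degree at most $n$, define
\begin{equation}\label{eq:I}
I(q)=\int_0^1F'(t)G(t)q(t)\,dt .
\end{equation}
The integrand has degree less than $2n$. We call $q$ \emph{admissible} if $q\in(2t-1)\mathbb Z[t]$ and $\deg q\le n$.

\section{A bound for the denominator of the integral}

For admissible $q$, termwise integration shows that the denominator of $I(q)$ divides $L_{2n}$. In this section we improve on this by saving a factor $p$ for each prime $p$ that has a power in $(m,2n]$.

\begin{theorem}[Denominator bound]\label{thm:den}
Assume \eqref{eq:FG}. Then $6L_mI(q)\in\mathbb Z$ for every admissible $q$.
\end{theorem}

Fix a prime $p$, and let $Q\ge1$ be the largest power of $p$ with $Q\le2n$. The numbers $Q/(j+1)$ with $0\le j<2n$ are $p$-integral, meaning that their reduced denominators are prime to $p$. Let $K$ be an algebraic closure of $\mathbb F_p$, and let a bar denote reduction modulo $p$. On the polynomials of degree less than $2n$ in $K[t]$, define a $K$-linear form $\Lambda$ by $\Lambda(t^j)=Q/(j+1)\bmod p$. Thus
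\begin{equation}\label{eq:Lambda}
\Lambda(\bar h)=Q\int_0^1h\,dt\ \bmod p\qquad(h\in\mathbb Z[t],\ \deg h<2n).
\end{equation}
The polynomial $\bar f$ may have degree less than $n$, but it is nonzero because $f(1)=1$.

\begin{lemma}[Orthogonality modulo $p$]\label{lem:modp}
Suppose that $Q>m$. Let $a\in K$ be a root of $\bar f$, and put $g=\bar f/(t-a)$. Then $\Lambda(g\bar q)=0$ for every admissible $q$.
\end{lemma}

\begin{proof}
If $h\in K[t]$ has degree at most $n$, then $g\cdot(h-h(a))$ is the product of $\bar f$ and a polynomial of degree less than $n$. By \eqref{eq:orth} and \eqref{eq:Lambda}, $\Lambda$ vanishes on such products. Hence
\begin{equation}\label{eq:eval}
\Lambda(gh)=h(a)\Lambda(g)\qquad(\deg h\le n).
\end{equation}
Since $2t-1$ divides $q$, it is enough to show that $\Lambda(g)=0$ or $2a-1=0$.

If $Q>n$, then $\Lambda(t^j)=0$ for all $j<n$, and so $\Lambda(g)=0$.

Now let $m<Q\le n$. As $2Q\le2n$, the maximality of $Q$ forces $p$ to be odd. We can therefore expand $g$ in powers of $x=2t-1$, and $gx^Q$ is a linear combination of the $x^j$ with
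\[
Q<j+1\le Q+n<3Q.
\]
The last inequality holds because $n\le2m+1<2Q$. The integral $\int_0^1x^j\,dt$ equals $0$ when $j+1$ is even and $1/(j+1)$ when $j+1$ is odd. No odd multiple of $Q$ lies strictly between $Q$ and $3Q$, so \eqref{eq:Lambda} gives $\Lambda(x^j)=0$ for each of these $j$. Taking $h=x^Q$ in \eqref{eq:eval}, we conclude that
\[
(2a-1)^Q\Lambda(g)=\Lambda(gx^Q)=0. \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:den}}]
We show that $6L_mI(q)$ is $p$-integral for each prime $p$. The number $QI(q)$ is $p$-integral. If $Q\le m$, then $Q\mid L_m$ and we are done.

Suppose that $Q>m$. Splitting $\bar F$ into linear factors over $K$ and differentiating, we find
\[
\bar F'\,\bar G=\sum_a\frac{\bar f}{t-a},
\]
where $a$ runs through the roots of $\bar F$ with multiplicity. The sum is empty if $\bar F$ is constant. Lemma~\ref{lem:modp} gives $\Lambda(\bar F'\bar G\bar q)=0$. By \eqref{eq:Lambda}, this says that $(Q/p)I(q)$ is $p$-integral.

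It remains to check that $Q/p$ divides $6L_m$. This is clear if $Q=p$, so let $Q\ge p^2$, and recall that $Q\le2n<4(m+1)$. If $p\ge5$, then $Q/p\le m$, so $Q/p$ divides $L_m$. If $p$ is $2$ or $3$, then $Q/p^2\le m$, so $Q/p$ divides $pL_m$.
\end{proof}

\section{An upper bound for a nonzero value of the integral}

We now work over the real numbers, still assuming the factorization of Section~2.

\begin{theorem}[A small nonzero value]\label{thm:small}
Assume \eqref{eq:FG} with $m\ge2$. Then some admissible $q$ satisfies
\[
0<|I(q)|\le4^{2-m}\sqrt{m/5}.
\]
\end{theorem}

Number the roots of $f$ so that $t_1,\ldots,t_k$ are those of $F$. The polynomial $F'G$ agrees with $f'$ at these roots and vanishes at the others. Theorem~\ref{thm:gauss} therefore gives
\begin{equation}\label{eq:sum}
I(q)=\sum_{i=1}^k\frac{q(t_i)}{y(t_i)f'(t_i)}\qquad(\deg q\le n).
\end{equation}
Put $r=\lceil k/2\rceil$, so that $2r\le m+1$ and $r<m$. The polynomials
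\[
q_j=x^jy^{m-\lceil j/2\rceil}\qquad(1\le j\le2r)
\]
have degree at most $2m$. They are admissible and divisible by $y$.

\begin{lemma}[Nonvanishing]\label{lem:nonzero}
At least one of $I(q_1),\ldots,I(q_{2r})$ is nonzero.
\end{lemma}

\begin{proof}
The multiples of $xy^{m-r}$ in $\mathbb R[t]$ of degree at most $2m$ form a space $V$ of dimension $2r$. The $q_j$ lie in $V$ and vanish to different orders at $t=1/2$, so they are a basis of $V$. Since $k\le2r$, the space $V$ contains
\[
xy^{m-r}\prod_{i=2}^k(t-t_i).
\]
This polynomial vanishes at $t_2,\ldots,t_k$. It does not vanish at $t_1$, because the roots are distinct and $t_1\notin\{0,\frac12,1\}$. By \eqref{eq:sum}, $I$ is not identically zero on $V$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:small}}]
Choose $q=q_j$ with $I(q)\ne0$. Apply the Cauchy--Schwarz inequality to \eqref{eq:sum}, extend the sum to all $n$ roots, and use \eqref{eq:gauss} for the polynomial $q^2/y$, whose degree is less than $2n$. This yields
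\begin{equation}\label{eq:CS}
I(q)^2\le k\sum_{i=1}^n\frac{q(t_i)^2}{y(t_i)^2f'(t_i)^2}=k\int_0^1\frac{q^2}{y}\,dt .
\end{equation}
Let $s=\lceil j/2\rceil$. Then $j\ge2s-1$ and $2s\le m+1$. By \eqref{eq:xy}, on $[0,1]$ we have
\[
\frac{q^2}{y}\le x^{4s-2}y^{2m-2s-1}=
\begin{cases}
(x^2y)^{2s-1}y^{2m-4s}\le16^{1-m}&\text{if }2s\le m,\\[2pt]
(x^2y)^{m-2}x^4\le16^{2-m}x^4&\text{if }2s=m+1.
\end{cases}
\]
Since $\int_0^1x^4\,dt=1/5$, the integral in \eqref{eq:CS} is at most $16^{2-m}/5$ in both cases. The theorem follows because $k\le m$.
\end{proof}

\section{Comparison of the bounds and proof of the main theorem}

We first combine Theorems~\ref{thm:den} and~\ref{thm:small}, and then turn to the small degrees.

\begin{theorem}[Degrees at least $20$]\label{thm:large}
If $n\ge20$, then $M_n$ is irreducible over $\mathbb Q$.
\end{theorem}

The estimate that we need for $L_m$ is weak enough to follow from the binomial-coefficient argument of Chebyshev and Erd\H{o}s.

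\begin{lemma}\label{lem:lcm}
If $m\ge10$, then $43\sqrt m\,L_m<4^m$.
\end{lemma}

\begin{proof}
We show by induction that $a_m=\sqrt m\,L_m/4^m$ is less than $1/43$. The table covers five values of $m$.
\begin{center}
\begin{tabular}{lrrrrr}
\toprule
$m$&10&11&13&16&17\\
\midrule
$L_m$&2520&27720&360360&720720&12252240\\
$\lfloor4^m/L_m\rfloor$&416&151&186&5959&1402\\
$\lceil43\sqrt m\,\rceil$&136&143&156&172&178\\
\bottomrule
\end{tabular}
\end{center}
For $m=12,14,15,18$ we have $L_m=L_{m-1}$, and so $a_m<a_{m-1}$.

Let $m\ge19$ and $h=\lceil m/2\rceil\ge10$. A prime has at most one power in $(h,m]$, and if it has one, then it divides $\binom mh$ by \eqref{eq:fact}. Hence $L_m\le\binom mhL_h$. Put
\[
b=4^{-h}\binom{2h}h=\frac12\cdot\frac34\cdot\frac56\cdots\frac{2h-1}{2h}\le\frac5{16}.
\]
The quotient $\binom mh/4^{m-h}$ equals $b$ for even $m$ and $2b$ for odd $m$. Therefore $a_m\le\frac58\sqrt2\,a_h<a_h$.
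\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:large}}]
Here $m\ge10$. If $M_n$ were reducible, we could form \eqref{eq:FG} and take $q$ as in Theorem~\ref{thm:small}. Since $96/\sqrt5<43$, Lemma~\ref{lem:lcm} would give
\[
0<|6L_mI(q)|\le\frac{96}{\sqrt5}\cdot\frac{\sqrt m\,L_m}{4^m}<1 .
\]
This is impossible, because $6L_mI(q)$ is an integer by Theorem~\ref{thm:den}.
\end{proof}

The degrees that are left all lie close to a prime. Such cases go back to Holt \cite{holt}, and we include the argument for completeness.

\begin{lemma}[Degrees below $20$]\label{lem:rest}
If $2\le n\le19$, then $M_n$ is irreducible over $\mathbb Q$.
\end{lemma}

\begin{proof}
Let $N=2n-2m=n+\varepsilon$. This is an even number between $2$ and $20$, so one of $N+1$ and $N-1$ is an odd prime $p$. By \eqref{eq:P},
\[
2^nM_n(x)=\sum_{j=0}^m(-1)^jc_jx^{2m-2j}.
\]
Since $n\le p+1$, we have $m<p$ and $2n<p^2$. Formula \eqref{eq:fact} thus gives
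\[
v_p(c_j)=\Bigl\lfloor\frac{2n-2j}p\Bigr\rfloor-\Bigl\lfloor\frac{n-j}p\Bigr\rfloor-\Bigl\lfloor\frac{n-2j}p\Bigr\rfloor .
\]

If $p=N+1$, then $p>n$ and the last two terms vanish. The first is $1$ for $j<m$ and $0$ for $j=m$. So Eisenstein's criterion applies to the reversed polynomial $2^nx^{2m}M_n(1/x)$.

If $p=N-1$, then $n\in\{p,p+1\}$ and $v_p(c_0)=2-1-1=0$. For $1\le j\le m$ we have $n-2j<p$ and $p/2<n-j\le p$, whence $v_p(c_j)=1$. So Eisenstein's criterion applies to $2^nM_n(x)$.
\end{proof}

\begin{proof}[\textbf{Proof of the main theorem (Theorem~\ref{thm:main})}]
By Theorem~\ref{thm:large} and Lemma~\ref{lem:rest}, $M_n$ is irreducible over $\mathbb Q$ for all $n\ge2$. This is the assertion, since $M_{2j}=P_{2j}(x)$ and $M_{2j+1}=P_{2j+1}(x)/x$.
\end{proof}

\end{document}
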